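\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=1.2in,bottom=1.2in,left=1.4in,right=1.4in]{geometry}
\usepackage[colorlinks,linkcolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prp}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\AK}{\mathbf A_K}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\olK}{\overline K}

\title[Weighted lines and arithmetic purity]
{Weighted lines and arithmetic purity of strong approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G12, 11G35}
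\keywords{strong approximation, Brauer--Manin obstruction, arithmetic purity, torsor}

\begin{document}

\begin{abstract}
We give a short proof of Wang's theorem that a variety with a positive linear torsor presentation over a number field satisfies arithmetic purity of strong approximation with Brauer--Manin obstruction off the empty set. After the usual descent, the required rational point is found on one explicit curve $t\mapsto y+\lambda(t)w$. The only approximation theorem used is weak approximation for the number field itself.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Strong approximation and arithmetic purity}
Throughout, $K$ is a number field, $\AK$ is its ring of adeles, and $K_v$ is its completion at a place $v$. For finite $v$, the valuation ring of $K_v$ is $\mathcal O_v$. A variety is a separated $K$-scheme of finite type.

A variety $X$ satisfies \textbf{strong approximation off} a finite set of places $S$ if $X(K)$ is dense in the projection of $X(\AK)$ away from $S$. Wittenberg asked whether, for smooth $X$, this property survives the removal of a closed subset of codimension at least two \cite[Question 2.11]{Wit}. This is the problem of \textbf{arithmetic purity}. For affine space and $S\neq\varnothing$ the answer is positive, by Cao--Xu \cite{CX18a} and Wei \cite{Wei21}. Results for simply connected groups are due to Cao--Liang--Xu \cite{CLX19} and Cao--Huang \cite{CH20}. In this article $S$ is empty, so we approximate at every place.

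\subsection{Arithmetic purity with Brauer--Manin obstruction}
For a smooth geometrically integral variety $X$, put
\[
\Br(X)=H^2_{\text{\'et}}(X,\Gm),\qquad
\Br_1(X)=\ker\bigl(\Br(X)\to\Br(X_{\olK})\bigr).
\]
A subgroup $B\subseteq\Br(X)$ cuts out the set
\[
X(\AK)^B=\Bigl\{(x_v)\in X(\AK):\ \sum_v\operatorname{inv}_v b(x_v)=0\ \text{ for all } b\in B\Bigr\}.
\]
This set is closed and contains $X(K)$ \cite[Chap.~8]{Po17}. Taking closures in $X(\AK)$, we therefore have
\begin{equation}\label{easy}
\overline{X(K)}\subseteq X(\AK)^{\Br(X)}\subseteq X(\AK)^{\Br_1(X)}.
\end{equation}

The Brauer--Manin form of arithmetic purity asks for $\overline{U(K)}=U(\AK)^{\Br(U)}$ whenever $U\subseteq X$ is open with complement of codimension at least two. Chen proved this for smooth complete toric varieties \cite{Chen24}, and Wei--Xu--Zhu for smooth toric varieties with $K[X]=K$ \cite{WXZ26}. Wang then introduced the following class, which contains these toric varieties \cite[\S4]{Wang26}.

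\begin{defi}[{\cite[Definition 1.4]{Wang26}}]\label{presentation}
A \textbf{positive linear torsor presentation} of a smooth geometrically integral variety $X$ is a tuple $(G,V,Y,q,\lambda)$, defined over $K$, in which
\begin{enumerate}
\item $G$ is a linear algebraic group that is connected or of multiplicative type;
\item $V$ is a finite-dimensional linear representation of $G$;
\item $Y\subseteq V$ is open and $G$-stable, and $\codim_V(V\setminus Y)\geq2$;
\item $q:Y\to X$ is a torsor for this action of $G$;
\item $\lambda:\Gm\to G$ is a central cocharacter whose weights on $V$ are all strictly positive.
\end{enumerate}
\end{defi}

Our purpose is to give a simpler proof of Wang's main theorem.

\begin{thm}[{\cite[Theorem 1.5]{Wang26}}]\label{main}
Let $X$ have a positive linear torsor presentation $(G,V,Y,q,\lambda)$, and let $U\subseteq X$ be open with $\codim_X(X\setminus U)\geq2$. Then
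\[
\overline{U(K)}=U(\AK)^{\Br(U)}.
\]
If $G$ is of multiplicative type, then also $\overline{U(K)}=U(\AK)^{\Br_1(U)}$.
\end{thm}

\subsection{Weighted lines and earlier arguments}
Both Wang's proof and ours begin with the standard descent that lifts the given local points to one twist of $Y$. The problem is then to produce a rational point. For this Wang proves a scaled strong approximation theorem \cite[Proposition 2.1]{Wang26}. Its proof passes to $\mathbb Q$ by Weil restriction, equalizes the weights by a ramified cover, and constructs a real convex cone. It applies twice a theorem of Cao--Xu \cite[Proposition 4.6]{CX18b}, which is arithmetic purity for affine space refined by sign conditions.

We need none of these steps, and we use no strong approximation theorem, not even for the affine line. We take an arbitrary rational point $y$ of the twist. Its image in $U$ satisfies the prescribed local conditions at all but finitely many places. Weak approximation gives a second point $w$ whose image satisfies them at the remaining places. For general $w$, the \textbf{weighted line}
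\[
t\longmapsto y+\lambda(t)w
\]
induces a morphism $\PP^1\to U$ through the images of both points. Weak approximation for the parameter $t$ finishes the proof.

The idea of sharing the places between two rational points and joining them by a line comes from Wei's proof for affine space \cite{Wei21}; see also \cite[Lemma 1.8]{HW16}. Chen adapted it to $\PP^n$ \cite[Proposition 3.7]{Chen24}. Zhang uses it with other rational curves \cite{Zha26a}, and our last step is the same as that of the anchoring lemma \cite[Lemma 3.1]{Zha26b}. In \cite{Chen24} and \cite{WXZ26}, unequal weights are handled by reduction to $\PP^n$ through auxiliary toric varieties.

Our curve is a simplification of one in \cite[Lemma 5.1]{Wang26}. There two prescribed points are joined by $(u_iS^{2a_i}+c_i(ST)^{a_i}+v_iT^{2a_i})_i$, with $c$ chosen by a dimension count, in order to classify points up to chains of rational curves. Since one of our endpoints may move, the middle term can be dropped. What we add is the observation that Wei's argument, run on this curve, handles all positive weights directly and proves the whole of Theorem \ref{main}. None of the results mentioned in these two paragraphs is assumed below.

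\section{Approximation along a weighted line}

We recall two elementary facts. The first is weak approximation: $K$ is dense in $\prod_{v\in S}K_v$ for every finite set of places $S$. Hence $K$ is also dense in $\prod_{v\in S}\PP^1(K_v)$. Moreover, if $D$ is a proper Zariski closed subset of an affine space $V$, then $(V\setminus D)(K)$ is dense in $\prod_{v\in S}V(K_v)$, because each $D(K_v)$ is closed with empty interior.

The second concerns the adelic topology. Let $U$ be a variety, with a model $\mathcal U$ over some $\mathcal O_K[1/m]$. A basis of open sets of $U(\AK)$ is given by the products $\prod_vN_v$ in which $N_v\subseteq U(K_v)$ is open for all $v$ and equals $\mathcal U(\mathcal O_v)$ for almost all $v$. A point of $U(K)$ lies in $N_v$ for almost all $v$. Similarly, any $K$-morphism $f:\PP^1\to U$ satisfies
\begin{equation}\label{proper}
f(\PP^1(K_v))\subseteq N_v\quad\text{for almost all }v,
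\end{equation}
since $f$ extends to the models away from finitely many places and $\PP^1(K_v)=\PP^1(\mathcal O_v)$.

\begin{prp}\label{line}
Let $\Gm$ act linearly on a finite-dimensional $K$-vector space $V$, through a cocharacter $\lambda$ with strictly positive weights. Let $Z\subseteq V$ be a $\lambda$-stable closed subset of codimension at least two, let $Y=V\setminus Z$, and let $p:Y\to U$ be a $\lambda$-invariant morphism to a variety $U$.

If $x=(x_v)\in U(\AK)$ and $x_v\in p(Y(K_v))$ for every $v$, then $x$ lies in the closure of $p(Y(K))$ in $U(\AK)$.
\end{prp}

\begin{proof}
In a basis of weight vectors, $\lambda(t)=\operatorname{diag}(t^{a_1},\dots,t^{a_n})$ with all $a_i>0$. Thus $\lambda(t)$ is polynomial in $t$, and $\lambda(0)=0$. Let $\prod_vN_v$ be a basic open neighbourhood of $x$.

\emph{Two points.} Choose any $y\in Y(K)$, and let $S$ be the finite set of places $v$ with $p(y)\notin N_v$. Let $D$ be the Zariski closure of the image of
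\[
\A^1\times Z\longrightarrow V,\qquad (s,z)\longmapsto z-\lambda(s)y.
\]
Then $Z\subseteq D$ and $\dim D\leq\dim Z+1<\dim V$. For every $v$, the set $p^{-1}(N_v)\subseteq Y(K_v)$ is open in $V(K_v)$, and it is nonempty because $x_v$ lifts. By weak approximation there is $w\in(V\setminus D)(K)$ with $p(w)\in N_v$ for all $v\in S$.

\emph{The curve.} Put
\[
F(s,t)=\lambda(s)y+\lambda(t)w.
\]
Let $(s,t)\neq(0,0)$ be a geometric point. If $t=0$, then $F(s,t)=\lambda(s)y$ lies in $Y$. If $t\neq0$, then $w+\lambda(s/t)y\notin Z$ because $w\notin D$, so
$F(s,t)=\lambda(t)\bigl(w+\lambda(s/t)y\bigr)$
again lies in $Y$. Since $F(rs,rt)=\lambda(r)F(s,t)$ and $p$ is $\lambda$-invariant, we obtain a $K$-morphism
\[
f:\PP^1\longrightarrow U,\qquad [s:t]\longmapsto p(F(s,t)),
\]
with $f([1:0])=p(y)$ and $f([0:1])=p(w)$.

\emph{The parameter.} The open set $f^{-1}(N_v)\subseteq\PP^1(K_v)$ is nonempty for every $v$: it contains $[1:0]$ if $v\notin S$, and $[0:1]$ if $v\in S$. By \eqref{proper}, it is all of $\PP^1(K_v)$ for almost all $v$. Weak approximation at the finitely many other places gives $t\in K$ such that
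\[
p\bigl(y+\lambda(t)w\bigr)=f([1:t])\in N_v\quad\text{for every }v.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

Let $\Gamma=\Gal(\olK/K)$. For each $v$, fix an embedding of $\olK$ into an algebraic closure $\olK_v$ of $K_v$, and view $\Gamma_v=\Gal(\olK_v/K_v)$ as a subgroup of $\Gamma$.

Let $q:Y\to U$ be a left torsor under a linear algebraic group $G$, and let $x_v\in U(K_v)$. A point $z\in Y(\olK_v)$ above $x_v$ determines a cocycle $c:\Gamma_v\to G(\olK_v)$ by
\begin{equation}\label{cocycle}
z=c_\sigma\cdot\sigma(z).
\end{equation}
Its class $\delta_q(x_v)\in H^1(K_v,G)$ is the class of the fibre $q^{-1}(x_v)$. Replacing $z$ by $gz$ replaces $c_\sigma$ by $gc_\sigma\sigma(g)^{-1}$, so every cocycle in this class comes from some $z$ above $x_v$.

We quote the following standard statement of descent theory.

\begin{thm}[\cite{CDX19}, \cite{HS13}]\label{descent}
Let $U$ be a smooth geometrically integral variety, let $q:Y\to U$ be a $G$-torsor, and let $x=(x_v)\in U(\AK)$. Suppose that either
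\begin{enumerate}
\item[(a)] $G$ is connected linear and $x\in U(\AK)^{\Br(U)}$, or
\item[(b)] $G$ is of multiplicative type and $x\in U(\AK)^{\Br_1(U)}$.
\end{enumerate}
Then some class in $H^1(K,G)$ restricts to $\delta_q(x_v)$ at every place $v$.
\end{thm}

Case (a) is \cite[Theorem 3.5]{CDX19} with $A=\Br(U)$. Case (b) follows from \cite[Proposition 3.1]{HS13}, and is also shown in part (2) of the proof of \cite[Theorem 3.5]{CDX19}. It needs only the classes $\chi\cup[Y]$ with $\chi\in H^1(K,\widehat G)$, which lie in $\Br_1(U)$ because $\chi$ vanishes over $\olK$. The two cases are translations of the Kottwitz and Poitou--Tate exact sequences for $G$. They hold for any $U$ and assert nothing about its rational points.

It remains to check that the hypotheses of Proposition \ref{line} survive twisting.

\begin{lem}\label{twist}
Let $(G,V,Y,q,\lambda)$ be a positive linear torsor presentation of $U$, and let $\xi:\Gamma\to G(\olK)$ be a continuous cocycle. There are $V^\xi$, $\lambda^\xi$, $Y^\xi$ and $q^\xi:Y^\xi\to U$ as in the first paragraph of Proposition \ref{line} such that, for every $v$, the set $q^\xi(Y^\xi(K_v))$ contains all $x_v\in U(K_v)$ with $\delta_q(x_v)=[\xi|_{\Gamma_v}]$.
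\end{lem}

\begin{proof}
The rule $\sigma*z=\xi_\sigma\cdot\sigma(z)$ defines a continuous semilinear action of $\Gamma$ on $V\otimes_K\olK$. By Galois descent, its fixed vectors form a $K$-vector space $V^\xi$ with $V^\xi\otimes_K\olK=V\otimes_K\olK$. This action preserves $Y_{\olK}$, since $Y$ is $G$-stable. Since $q$ is $G$-invariant and $\lambda$ is central, we have
\[
q(\sigma*z)=\sigma(q(z)),\qquad
\sigma*(\lambda(t)z)=\lambda(\sigma(t))(\sigma*z).
\]
Hence $Y_{\olK}$, $q$ and $\lambda$ descend to an open subset $Y^\xi\subseteq V^\xi$, a morphism $q^\xi:Y^\xi\to U$ and a cocharacter $\lambda^\xi$ of $\GL(V^\xi)$. The conditions on weights, codimension, stability and invariance can be checked over $\olK$, where nothing has changed.

If $\delta_q(x_v)=[\xi|_{\Gamma_v}]$, then some $z\in Y(\olK_v)$ above $x_v$ satisfies \eqref{cocycle} with $c=\xi|_{\Gamma_v}$. This says that $\sigma*z=z$ for all $\sigma\in\Gamma_v$, that is, $z\in Y^\xi(K_v)$.
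\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $q$ is flat, $q^{-1}(X\setminus U)$ has codimension at least two in $Y$. Therefore
\[
V\setminus q^{-1}(U)=(V\setminus Y)\cup q^{-1}(X\setminus U)
\]
has codimension at least two in $V$. Replacing $Y$ by $q^{-1}(U)$, we get a positive linear torsor presentation of $U$.

Let $x\in U(\AK)^{\Br_1(U)}$ if $G$ is of multiplicative type, and let $x\in U(\AK)^{\Br(U)}$ otherwise. Theorem \ref{descent} gives a cocycle $\xi$ with $\delta_q(x_v)=[\xi|_{\Gamma_v}]$ for all $v$. By Lemma \ref{twist}, Proposition \ref{line} applies to $q^\xi:Y^\xi\to U$ and $x$. Hence $x\in\overline{U(K)}$. Together with \eqref{easy} for $U$, this proves both assertions.
\end{proof}

\begin{rmk}
The assumption that $G$ is connected or of multiplicative type was used only in Theorem \ref{descent}. For an arbitrary linear algebraic group $G$, with conditions (2)--(5) of Definition \ref{presentation} unchanged, the same proof shows that $U(K)$ is dense in the set of $x\in U(\AK)$ for which the family $(\delta_q(x_v))_v$ comes from $H^1(K,G)$.
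\end{rmk}

\end{document}
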